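\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oi}{\mathcal{O}}
\newcommand{\pring}{K[\mathbb{X}]}
\newcommand{\hull}{P_{\Z}}
\newcommand{\vgen}[1]{\langle #1\rangle_K}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\xcp}{\operatorname{xc}_{\mathrm{psd}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}

\begin{document}

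\title{The size of exact polyhedral descriptions of border bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order ideals that support a border basis of a zero-dimensional ideal are the integral points of the order ideal polytope of Braun and Pokutta. We determine how large an \emph{exact} description of their convex hull has to be, for every number $n\ge2$ of variables and every colength $d$. In the worst case, no linear or semidefinite extended formulation improves on the list of all order ideals with $d$ elements by more than a constant factor in the exponent. This exponent has order $d^{1-1/n}$ for $n\le\log d$ and order $d\log(2n/\log d)$ otherwise. The lower bound holds in the whole range over algebraically closed fields of positive characteristic, and over every field if $n\le\log d$ or $n\ge d^2$.

The same construction shows that finding a preferred order ideal is NP-hard already in two variables. For every fixed $n\ge2$, exhaustive search has the optimal exponent up to a constant factor, unless the Exponential Time Hypothesis fails.
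\end{abstract}

\maketitle

\section{Introduction}

A border basis of a zero-dimensional ideal $I\subseteq K[x_1,\dots,x_n]$ is determined by an order ideal of monomials that forms a basis of the factor space. Term orderings produce only some of these \emph{admissible} order ideals. To make use of the others, one needs a description of the whole family over which one can optimize.

\subsection{Relaxations and exact descriptions}

Braun and Pokutta \cite{BP09} proved that the degree-compatible admissible order ideals are the integral points of an explicit polytope $P(I)$. They also proved that finding one of maximum weight is NP-hard, by a reduction with one variable for each vertex of a graph. In \cite{BP16} they removed degree-compatibility from the characterization and gave a superpolynomial lower bound for linear descriptions of the integer hull $\hull(I)$.

The polytope $P(I)$ is a relaxation of $\hull(I)$, and it is natural to ask what an exact description costs. If the factor space has dimension $d$, one can always list the order ideals with $d$ elements. One might hope to do much better, in particular with few variables. Indeed, for fixed $n$ only polynomially many order ideals come from term orderings, and Babson, Onn and Thomas \cite{BOT} compute a universal Gr\"obner basis in polynomial time; see also \cite{OS}. We show that border bases behave differently as soon as $n\ge2$.

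\subsection{Counting order ideals}

Let $p_n(d)$ be the number of order ideals with $d$ elements in $n$ variables. For fixed $n\ge2$, Bhatia, Prasad and Arora \cite{BPA} showed that $\log p_n(d)$ has order $d^{1-1/n}$, and explicit constants depending on $n$ are given in \cite{DPSTT}. Oganesyan \cite{Og} obtained absolute constants for $d\ge(30n)^{2n^2}$, as well as asymptotics for $n\ge d^{1-o(1)}$. We need the order of magnitude in the range between these too.

\subsection{Lower bounds for extended formulations}

Lee, Raghavendra and Steurer \cite{LRS} derived lower bounds for semidefinite lifts from lower bounds for sums of squares. G\"o\"os, Jain and Watson \cite{GJW} used parity contradictions on expanders to construct hard $0/1$ polytopes. Recently OpenAI \cite{OAI} proved an exponential semidefinite lower bound for the perfect matching polytope by means of a Fourier smoothing theorem for matrix squares; see \cite{KL} for exponential bounds for constraint satisfaction problems. Our analytic tool, Lemma~\ref{lem:smooth}, is a variant of that smoothing theorem, and we combine it with Grigoriev's functional \cite{Gr} as is done in \cite{OAI}. We include the proofs, but claim no novelty for this method. What we add is the passage to ideals, and a way of making linear independence constraints of bounded rank carry an unbounded alphabet.

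\subsection*{Our contribution}

All logarithms are to base $2$. For $n,d\ge2$ put
\[
\Phi(n,d)\coloneqq
\begin{cases}
d^{1-1/n}, & n\le\log d,\\
d\,\log(2n/\log d), & n>\log d.
\end{cases}
\]

\begin{description}
\item[The size of an exact description]
Every $\hull(I)$ has a linear lift of size at most $p_n(d)\le2^{C\Phi(n,d)}$. Conversely, for all $n,d\ge2$ there is a homogeneous ideal for which every semidefinite lift has size at least $2^{c\Phi(n,d)}$ (Theorem~\ref{thm:main}). The constants do not depend on $n$ or $d$. For $n\le\log d$ and for $n\ge d^2$ the field is arbitrary, and in between we take it algebraically closed of positive characteristic. In particular, over every field the worst case is $2^{\Theta(\sqrt d)}$ in two variables, and $2^{\Theta(d^{1-1/n})}$ for each fixed $n\ge2$.

\item[Faces of the integer hull]
The convex hull of a general problem of selecting a basis from groups of vectors is a face of some $\hull(I)$, in any prescribed number $n\ge2$ of variables (Theorem~\ref{thm:embed}).

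\item[Preferred order ideals in few variables]
Finding an admissible order ideal of maximum weight is NP-hard for every fixed $n\ge2$. Under the Exponential Time Hypothesis its complexity is $2^{\Theta(d^{1-1/n})}$ (Theorem~\ref{thm:hard}).

\item[The number of order ideals]
As a by-product, $\log p_n(d)=\Theta(\Phi(n,d))$ with absolute constants for all $n,d\ge2$.
\end{description}

\subsection*{Outline}

Section~\ref{sec:prelim} collects notation and quoted results. We count order ideals in Section~\ref{sec:count} and construct the ideals in Section~\ref{sec:faces}. Section~\ref{sec:lifts} contains the main theorem, and Section~\ref{sec:complexity} treats the optimization problem. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\pring=K[x_1,\dots,x_n]$, let $\T^n$ be its set of monomials, and let $[n]=\{1,\dots,n\}$. We write $m_i$ for the exponent of $x_i$ in a monomial $m$. An \emph{order ideal} is a finite subset of $\T^n$ that contains the divisors of its elements. The \emph{colength} of a zero-dimensional ideal $I$ is $d=\dim\pring/I$.

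\begin{defn}
An order ideal $\oi$ is \emph{admissible} for $I$ if $\pring=I\oplus\vgen{\oi}$, or equivalently, if it supports a border basis of $I$. The convex hull of the characteristic vectors $z=(z_m)_{m\in\T^n}$ of the admissible order ideals is denoted by $\hull(I)$.
\end{defn}

If $I$ is homogeneous, the direct sum above splits by degree, so every admissible order ideal is degree-compatible. All the ideals that we construct are homogeneous. Our lower bounds therefore apply to the integer hulls of the polytopes of both \cite{BP09} and \cite{BP16}.

\begin{defn}
The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope having $P$ as an affine image. The number $\xcp(P)$ is the least $r\geq1$ such that $P$ is an affine image of an affine section of the cone of real positive semidefinite (psd) matrices of order $r$.
\end{defn}

If $\dim P\ge1$, then $\xcp(P)\le\xc(P)$, and $\xc(P)$ is at most the number of vertices. Neither quantity increases on passing to a face or an affine image. We use the following two results.

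\begin{prop}[{\cite[Theorem 2.4 and Corollary 2.6]{GPT}}]\label{prop:factor}
There are psd matrices $A_v$ and $B_g$ of order $\xcp(P)+1$ such that $g(v)=\tr(A_vB_g)$ for all vertices $v$ of $P$ and all affine functions $g$ that are nonnegative on $P$.
\end{prop}

The additional row and column account for the constant term in Farkas' lemma. For a vertex set $U$ of a graph, let $\cut(U)$ be the set of edges with exactly one end in $U$.

\begin{prop}[\cite{Bo}]\label{prop:expander}
There is a constant $h>0$ such that for every even $t\ge4$ there is a simple cubic graph $G_t$ on $t$ vertices with $|\cut(U)|\ge h|U|$ whenever $|U|\le t/2$.
\end{prop}

Expectations over finite sets are uniform. The norm $\norm{\cdot}$ of a matrix is its Frobenius norm.

\section{Counting order ideals}\label{sec:count}

An \emph{$x_i$-line} is a set $\{m,mx_i,mx_i^2,\dots\}$ with $m_i=0$. It meets an order ideal in an initial segment. We begin with a bound that is good when there are many variables.

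\begin{lem}\label{lem:corners}
Let $0<\lambda\le n$ and $\rho=n/\lambda$. Then $p_n(s)\le\binom{s+g}{s}$, where $g=\lfloor4\rho^2s+2^\lambda\rfloor$.
\end{lem}

\begin{proof}
Let $|\oi|=s$, and call the minimal monomials outside $\oi$ its \emph{corners}. Distinct corners lie on distinct $x_i$-lines, and the line of a corner $m$ contains exactly $m_i$ elements of $\oi$. Hence the degrees of the corners add up to at most $ns$.

Put $D=\lambda/(2\log(4\rho))$ and $\theta=1/(4\rho)$. At most $ns/D=2\rho\log(4\rho)s\le4\rho^2s$ corners have degree at least $D$. The number of all monomials of degree less than $D$ is at most
\[
\theta^{-D}\sum_{m\in\T^n}\theta^{\deg m}=\theta^{-D}(1-\theta)^{-n}\le2^{\lambda/2}\,2^{2\theta n}=2^\lambda .
\]
So there are at most $g$ corners.

Now go through the monomials in degree-lexicographic order. Whenever all proper divisors of the current monomial are in $\oi$, record whether it is in $\oi$ itself. The resulting word determines $\oi$ and has $s$ ones and at most $g$ zeros. Padding with zeros gives the bound.
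\end{proof}

With few variables we first shrink the order ideal by halving the ends of its lines.

\begin{prop}\label{prop:count}
There is an absolute constant $C$ such that $\log p_n(d)\le C\Phi(n,d)$ for all $n,d\ge2$.
\end{prop}

\begin{proof}
If $n>\log d$, Lemma~\ref{lem:corners} with $\lambda=\log d$ gives $p_n(d)\le(e(4\rho^2+2))^d$, as required. So assume $n\le\log d$.

Let $\oi$ be an order ideal of size $s\ge60^n$, and put $\ell=s^{1/n}/30\ge2$. Let $w_i(\tau)$ be the number of $m\in\oi$ with $m_i\ge\tau$, and let $h_i(\tau)=w_i(\tau)-w_i(\tau+1)$. We claim that for some $i$ and some integer $\tau\ge0$,
\begin{equation}\label{eq:tail}
w_i(\tau)\ge\frac{s}{2n}\qquad\text{and}\qquad h_i(\tau)\le\frac{w_i(\tau)}{\ell}.
\end{equation}
Suppose not, and let $\tau_i$ be the least $\tau$ with $w_i(\tau)<s/(2n)$. Then $w_i(\tau+1)\le(1-1/\ell)w_i(\tau)$ for $\tau<\tau_i$, and so $\sum_{\tau<\tau_i}w_i(\tau)\le\ell s$. More than $s/2$ elements of $\oi$ satisfy $m_i<\tau_i$ for all $i$, and their degrees add up to at most $n\ell s$. Thus more than $s/4$ of them have degree at most $4n\ell$. But the number of monomials of degree at most $4n\ell$ is at most $(e(1+4\ell))^n\le(13\ell)^n<s/4$. This proves the claim.

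Choose $(i,\tau)$ as in \eqref{eq:tail}. On each $x_i$-line that meets $\oi$ in a segment of length $H>\tau$, shorten the segment to length $\tau+\lceil(H-\tau)/2\rceil$. The new length is a monotone function of the old one, so we obtain an order ideal $\oi^*$. There are $h_i(\tau)$ such lines, and their numbers $H-\tau$ add up to $w_i(\tau)$. Hence
\[
s-|\oi^*|\ge\frac{w_i(\tau)-h_i(\tau)}2\ge\frac{w_i(\tau)}4\ge\frac{s}{8n}.
\]
The shortened segments still have length greater than $\tau$. We can therefore recover $\oi$ from $\oi^*$, the pair $(i,\tau)$, and the parities of the numbers $H-\tau$. The number of these bits is
\[
h_i(\tau)\le120\,(s-|\oi^*|)\,s^{-1/n}.
\]

Start from an order ideal of size $d$ and repeat this step until the size is below $60^n$. There are at most $8n\ln d$ steps, so the sequence of pairs $(i,\tau)$ can be described by $O(\log^3d)$ bits. The total number of parity bits is at most $120\int_0^dx^{-1/n}\,dx\le240\,d^{1-1/n}$. The final size $s_0$ satisfies $s_0\le\min\{d,60^n\}\le60\,d^{1-1/n}$. By Lemma~\ref{lem:corners} with $\lambda=n$, there are at most $2^{5s_0+2^n}$ order ideals of this size. Since $2^n\le2d^{1-1/n}$ and $\log^3d=O(\sqrt d)$, the whole description has $O(d^{1-1/n})$ bits.
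\end{proof}

\section{Faces of the integer hull}\label{sec:faces}

\subsection{Combinatorial point of view}

We will encode the following problem in an ideal.

\begin{defn}
A \emph{selection system} of \emph{width} $k$ with $t$ \emph{blocks} consists of
\begin{enumerate}
\item a $K$-vector space $V=V_1+\dots+V_t$ with $\dim V_j\le k$;
\item integers $k_1,\dots,k_t\in[k]$ with $k_1+\dots+k_t=\dim V$;
\item disjoint nonempty finite sets $\Sigma_1,\dots,\Sigma_t$ of \emph{options}, where each $\sigma\in\Sigma_j$ carries a tuple $v(\sigma)\in V_j^{k_j}$.
\end{enumerate}
A selection of one option from each block $\Sigma_j$ is \emph{feasible} if the vectors that these options carry together form a basis of $V$. The \emph{selection polytope} is the convex hull of the characteristic vectors of the feasible selections.
\end{defn}

Each option will occupy its own monomial, and the divisors of these monomials will count towards the colength. Let $L(n,s)$ be the largest size of a set of monomials in $\T^n$, all of the same positive degree, that have at most $s$ proper divisors altogether.

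\begin{lem}\label{lem:slots}
Let $n,s\ge2$. Then $L(n,s)\ge s^{1-1/n}/2$. If $n\ge250\log s$, then also
\[
L(n,s)\ge\frac{s}{24}\sqrt{\frac{n}{\log s}}.
\]
\end{lem}

\begin{proof}
Let $D\ge1$ be least with $\binom{n+D}{n}>s$. The monomials of degree $D$ have $\binom{n+D-1}{n}\le s$ proper divisors, and their number is $\binom{n+D}{n}\frac{n}{n+D}>\frac{sn}{n+D}$. From $s\ge((n+D-1)/n)^n$ we get $n+D\le2ns^{1/n}$, which gives the first bound.

Let $n\ge250\log s$. As $s\ge\binom{n+D-1}{n}\ge2^{\min\{n,D-1\}}$, we have $D\le2\log s$ and $n/D\ge125$.

If $D=1$, then $s\le n$. Taking either all variables or the quadratic monomials in $s-1$ variables gives $L(n,s)/s\ge\max\{n/s,(s-1)/2\}\ge\sqrt n/2$.

If $D\ge2$, let $\nu<n$ be largest with $\binom{\nu+D}{D}\le s$. Then
\[
\Bigl(\frac{e(\nu+1+D)}{D}\Bigr)^{D}\ge\binom{\nu+1+D}{D}>s\ge\binom{n+D-1}{D-1}\ge\Bigl(\frac nD\Bigr)^{D/2}.
\]
Thus $\nu+1+D\ge\sqrt{nD}/e\ge4D$, and therefore $\nu\ge(\nu+1+D)/2\ge\sqrt{nD}/(2e)$. It follows that $\binom{\nu+D}{D}=\binom{\nu+1+D}{D}\frac{\nu+1}{\nu+1+D}>s/2$. The monomials of degree $D+1$ in $\nu$ variables have at most $s$ proper divisors, and their number is
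\[
\binom{\nu+D}{D}\frac{\nu}{D+1}\ge\frac{s}{6e}\sqrt{\frac nD}\ge\frac{s}{24}\sqrt{\frac{n}{\log s}}.\qedhere
\]
\end{proof}

\subsection{Algebraic point of view}

Linear relations among monomials cannot be prescribed at will, since every relation has to survive multiplication by the variables. We therefore place the vectors of the selection system in the socle of the factor ring, where this condition is void.

\begin{thm}\label{thm:embed}
Consider a selection system over $K$ of width $k\ge2$, with $t$ blocks of at most $a$ options each. Let $n\ge2$, $s$ and $d$ satisfy
\begin{equation}\label{eq:room}
L(n,s)\ge k^2\bigl(t(a+k^2)+1\bigr)\qquad\text{and}\qquad d\ge k^2\bigl(s+t(k^2+1)\bigr).
\end{equation}
Then there is a homogeneous ideal $I\subseteq\pring$ of colength $d$ such that the selection polytope is a coordinate projection of a face of $\hull(I)$. The face is obtained by fixing some coordinates to $0$ or $1$, and its vertices correspond bijectively to the feasible selections.
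\end{thm}

\begin{proof}
\emph{The vectors.}
Let $W_j=K\oplus V_j^{k_j}$ and $W=\bigoplus_jW_j$. For $i\in[k]$ let $\pi_i\colon W\to V$ be the linear map that sends $(\lambda,v_1,\dots,v_{k_j})\in W_j$ to $v_i$ if $i\le k_j$, and to $0$ otherwise.

Take a set of monomials attaining $L(n,s)$. Keep a largest subset on which the exponents of $x_1$ and of $x_2$ are constant modulo $k$, and discard the power of $x_1$ if it is present. At least $t(a+k^2)$ monomials remain. Assign one of them, $\gamma_\sigma$, to each option $\sigma\in\Sigma_j$, and put $w(\gamma_\sigma)=(1,v(\sigma))\in W_j$. For each $j$, take $\dim V_j^{k_j}\le k^2$ further monomials, called \emph{auxiliary}, and let $w$ map them onto a basis of $0\oplus V_j^{k_j}$. Let $\Gamma$ be the set of all monomials used. Then $w(\Gamma)$ spans $W$.

\emph{The monomials.}
Let $\Delta$ be the set of monomials in $x_1,x_2$ of degree less than $k$, so $|\Delta|\le k^2$. Let $\mu_1,\dots,\mu_k$ be those of degree $k-1$, and let $\Delta^\circ\ni1$ consist of the others. For $\gamma,\gamma'\in\Gamma$ and $\mu\in\Delta$ we have
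\begin{equation}\label{eq:separate}
\gamma\mid\gamma'\mu\quad\Longrightarrow\quad\gamma=\gamma'.
\end{equation}
Indeed, the congruences force $\gamma\mid\gamma'$, and the degrees are equal. In particular, the elements $\gamma\mu$ of $\Gamma\Delta$ are pairwise distinct.

Let $B$ consist of the divisors of elements of $\Gamma\Delta$ that are not in $\Gamma\Delta$, together with the powers of $x_1$ up to an exponent to be chosen. Then $B\cup\Gamma\Delta$ is an order ideal. By \eqref{eq:separate}, and since $\Gamma$ contains no power of $x_1$, the only multiples of $\gamma\in\Gamma$ in this order ideal are those in $\gamma\Delta$. Thus $B$ is an order ideal as well. Apart from the added powers, each element of $B$ is the product of a proper divisor of some $\gamma$ and an element of $\Delta$. There are at most $s|\Delta|$ such products.

\emph{The ideal.}
Define a linear map
\[
\varphi\colon\pring\longrightarrow K^B\oplus\bigoplus_{\mu\in\Delta^\circ}W\oplus V
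\]
on monomials as follows. An element of $B$ goes to its unit vector. For $\mu\in\Delta^\circ$, the monomial $\gamma\mu$ goes to $w(\gamma)$ in the copy of $W$ indexed by $\mu$. The monomial $\gamma\mu_i$ goes to $\pi_i(w(\gamma))\in V$. All other monomials go to $0$. The map is surjective, because $\pi_1(W)=V$. Let $I=\ker\varphi$. It is a graded subspace, because each coordinate of $K^B$, each copy of $W$, and $V$ receive monomials of a single degree.

The space $I$ is spanned by three kinds of elements:
\begin{itemize}
\item monomials outside $B\cup\Gamma\Delta$;
\item polynomials $\mu\sum_\gamma c_\gamma\gamma$ with $\mu\in\Delta^\circ$ and $\sum_\gamma c_\gamma w(\gamma)=0$;
\item certain linear combinations of the monomials $\gamma\mu_i$.
\end{itemize}
Multiply such an element by a variable $x$. For the first and third kinds, all resulting monomials are outside $B\cup\Gamma\Delta$. The same holds for the second kind if $x\mu\notin\Delta$. If $x\mu\in\Delta$, the product is mapped to $\sum_\gamma c_\gamma w(\gamma)$ or to its image under some $\pi_i$, and so to $0$. Hence $I$ is an ideal.

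Its colength is $|B|+|\Delta^\circ|\dim W+\dim V$. As $\dim V\le tk\le k\dim W$, this is at most $|\Delta|(s+\dim W)\le d$ before the powers of $x_1$ are added. Each new power raises it by one, so we can make it equal to $d$.

\emph{The face.}
For an order ideal $\oi$ put $\Gamma_\mu=\{\gamma\in\Gamma:\gamma\mu\in\oi\}$. Then $\oi$ is admissible if and only if
\begin{enumerate}
\item $B\subseteq\oi\subseteq B\cup\Gamma\Delta$;
\item $(w(\gamma))_{\gamma\in\Gamma_\mu}$ is a basis of $W$ for every $\mu\in\Delta^\circ$;
\item the vectors $\pi_i(w(\gamma))$ with $\gamma\mu_i\in\oi$ form a basis of $V$.
\end{enumerate}
Consider the face on which $z_\gamma=1$ and $z_{\gamma\mu_i}=0$ for all auxiliary $\gamma$ and all $i$, and let $\oi$ be one of its vertices. The auxiliary monomials of block $j$ span a hyperplane of $W_j$. By (2), the set $\Gamma_1$ therefore contains $\gamma_{\sigma_j}$ for exactly one $\sigma_j\in\Sigma_j$. For $\mu\in\Delta^\circ$ the set $\Gamma_\mu\subseteq\Gamma_1$ has the same size as $\Gamma_1$, so the two are equal. The monomials in (3) must be among the $\gamma_{\sigma_j}\mu_i$ with $i\le k_j$. There are only $\dim V$ of these, so all of them occur. Thus $(\sigma_1,\dots,\sigma_t)$ is feasible and
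\[
\oi=B\cup\Gamma_1\Delta^\circ\cup\{\gamma_{\sigma_j}\mu_i: j\in[t],\ i\le k_j\}.
\]
Conversely, given a feasible selection, let $\Gamma_1$ consist of the auxiliary monomials and the $\gamma_{\sigma_j}$. The displayed set is then an order ideal by \eqref{eq:separate}, it satisfies (1)--(3), and it lies on the face. Projecting onto the coordinates $z_{\gamma_\sigma}$ finishes the proof.
\end{proof}

\section{Lifts of the integer hull}\label{sec:lifts}

We can now state the main result.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $n,d\ge2$ and every field $K$.
\begin{enumerate}
\item\label{it:upper} Every ideal $I\subseteq\pring$ of colength $d$ satisfies $\xc(\hull(I))\le p_n(d)\le2^{C\Phi(n,d)}$.
\item\label{it:any} Some homogeneous ideal $I$ of colength $d$ satisfies $\xcp(\hull(I))\ge2^{c\,d^{1-1/n}}$.
\item\label{it:sharp} If $n\le\log d$ or $n\ge d^2$, some homogeneous ideal $I$ of colength $d$ satisfies
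\[
\xcp(\hull(I))\ge2^{c\,\Phi(n,d)}\ge p_n(d)^{c/C}.
\]
\item\label{it:all} If $K$ is algebraically closed of positive characteristic, the conclusion of \textup{(\ref{it:sharp})} holds for all $n,d\ge2$, with a constant $c$ that depends only on the characteristic.
\end{enumerate}
\end{thm}

In view of Theorem~\ref{thm:embed}, we need selection systems of bounded width whose polytopes have only large lifts. For (\ref{it:all}) the lower bound has to grow with the number of options in a block.

\subsection{Points and hyperplanes}

By a \emph{point} of $K^m$ we mean a one-dimensional subspace. We use $\pm$ and $\pm1$ interchangeably.

\begin{defn}
An \emph{$\varepsilon$-sampler} in $K^m$ consists of a finite set $\Omega$ of pairs $(p,\ell)$, where $p$ is a point not contained in the hyperplane $\ell$, and a finite nonempty set $Y$ of ordered decompositions $K^m=W_+\oplus W_-$. For every $y=(W_+,W_-)\in Y$ and $\zeta\in\{\pm1\}$, the set
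\[
\Omega_{y,\zeta}=\{(p,\ell)\in\Omega: p\subseteq W_\zeta,\ W_{-\zeta}\subseteq\ell\}
\]
is required to be nonempty. Moreover, for both signs $\zeta$ and all $g\colon\Omega\to\R$ we require
\begin{equation}\label{eq:sampler}
\E_{y\in Y}\Bigl(\E_{\Omega_{y,\zeta}}g-\E_\Omega g\Bigr)^2\le\varepsilon\E_\Omega g^2.
\end{equation}
\end{defn}

\begin{lem}\label{lem:samplers}
\begin{enumerate}
\item For every field $K$ and even $m\ge2$, there is a $\frac1{m-1}$-sampler in $K^m$ with $|\Omega|=m$.
\item If $\F_q\subseteq K$, there is a $\frac4q$-sampler in $K^4$ with $|\Omega|\le2q^6$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Omega$ consist of the coordinate axes, each paired with its complementary coordinate hyperplane. Let $Y$ consist of the splittings of the coordinates into two halves. Then $\Omega_{y,\zeta}$ is a uniformly random half of $\Omega$, and the mean of $g$ over it has variance $\operatorname{Var}(g)/(m-1)$.

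(2) Extension of scalars preserves incidences, so assume $K=\F_q$. Let $\Omega$ contain all non-incident pairs, so that $|\Omega|=q^3(q+1)(q^2+1)\le2q^6$. Let $Y$ contain all decompositions with $\dim W_\pm=2$. By symmetry take $\zeta=+$.

The elements $(p,\ell)$ of $\Omega_{y,+}$ correspond to the pairs of distinct points $p$ and $p^*=\ell\cap W_+$ of $W_+$. Hence $|\Omega_{y,+}|=q(q+1)$. A given $\omega=(p,\ell)$ lies in $\Omega_{y,+}$ for exactly $q^2(q^2+q+1)$ decompositions $y$: choose $p^*\subseteq\ell$, and then a complement $W_-$ of $p^*$ in $\ell$. Thus
\[
T(\omega,\omega')=\frac{|\{y:\omega,\omega'\in\Omega_{y,+}\}|}{q^3(q+1)(q^2+q+1)}
\]
is a symmetric stochastic matrix. The left side of \eqref{eq:sampler} equals $\E_\Omega[g\cdot(T-J)g]$, where all entries of $J$ are $1/|\Omega|$.

For each $y$ with $\omega\in\Omega_{y,+}$, there are $q^2-q+1$ elements $\omega'=(p',\ell')\in\Omega_{y,+}$ with $p'\ne p$ and $\ell'\ne\ell$. Such an $\omega'$ determines $y$, since $W_+=p+p'$ and $W_-=\ell\cap\ell'$. So the numerator of $T(\omega,\omega')$ is $1$, and $T(\omega,\omega')\le1/|\Omega|$. Summing over these $\omega'$ gives
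\[
\sum_{\omega'\in\Omega}\min\{T(\omega,\omega'),1/|\Omega|\}\ge\frac{q^2-q+1}{q(q+1)}\ge1-\frac2q.
\]
The absolute row sums of the symmetric matrix $T-J$ are therefore at most $4/q$, and so is its operator norm.
\end{proof}

\subsection{Smoothing}

The next lemma is a variant of the Fourier smoothing theorem of \cite{OAI}, where the sampling hypothesis and the use of the squared norm of a weighted Gram matrix appear. In place of the orthogonal splitting used there, we take matrix square roots and apply an inequality of Powers--St{\o}rmer type \cite{PS}. For the initial normalization compare \cite{BDP}. We write $\zeta^S=\prod_{i\in S}\zeta_i$.

\begin{lem}\label{lem:smooth}
Consider an $\varepsilon$-sampler with $0<\varepsilon\le1$ and a function $f\colon\{\pm1\}^N\to\R$. For $x\in\Omega^N$ and $y\in Y^N$ let $A_x$ and $B_y$ be psd matrices of order $r$ with $\tr(A_xB_y)\le\beta$. Assume that
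\[
\tr(A_xB_y)=f(\zeta)\qquad\text{whenever}\qquad x\in\textstyle\prod_i\Omega_{y_i,\zeta_i}.
\]
Then there are vectors $u_S$, $S\subseteq[N]$, in a Euclidean space such that
\[
f(\zeta)=\Bigl\lVert\sum_S\zeta^Su_S\Bigr\rVert^2\qquad\text{and}\qquad\norm{u_S}^2\le3^Nr\beta\,\varepsilon^{|S|/2}.
\]
\end{lem}

\begin{proof}
\emph{Normalization.}
Compressing all matrices to the range of $\sum_xA_x$, we may assume that this sum is invertible. Let $\bar A$ maximize the determinant on the convex hull of the $A_x$. Replacing $A_x$ by $\bar A^{-1/2}A_x\bar A^{-1/2}$ and $B_y$ by $\bar A^{1/2}B_y\bar A^{1/2}$, we may assume $\bar A=\Id$. Differentiating the determinant in the direction of $A_x$ gives $\norm{A_x}\le\tr A_x\le r$. Also $\tr B_y=\tr(\bar AB_y)\le\beta$.

\emph{One coordinate.}
Put $\eta=\varepsilon^{1/4}$. Let $M$ be a function on $\Omega$ whose values are psd matrices of any fixed order. For $y\in Y$ let $M_\pm$ be its averages over $\Omega_{y,\pm}$, and define
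\[
X=\frac{M_+^{1/2}+M_-^{1/2}}2,\qquad Z=\frac{M_+^{1/2}-M_-^{1/2}}2,\qquad
M'_y=\begin{pmatrix}X&\eta^{-1}Z\end{pmatrix}^{\mathsf T}\begin{pmatrix}X&\eta^{-1}Z\end{pmatrix}.
\]
Then $M'_y$ is psd, and for both signs $\zeta$,
\begin{equation}\label{eq:recover}
\begin{pmatrix}\Id\\ \eta\zeta\Id\end{pmatrix}^{\mathsf T}M'_y\begin{pmatrix}\Id\\ \eta\zeta\Id\end{pmatrix}=(X+\zeta Z)^2=M_\zeta.
\end{equation}
We claim that
\begin{equation}\label{eq:step}
\E_Y\norm{M'_y}^2\le9\E_\Omega\norm{M}^2.
\end{equation}
Since $X^2+Z^2=(M_++M_-)/2$, we have $\norm{X^2}\le\norm{M_++M_-}/2$. Next, $M_+-M_-=2(XZ+ZX)$, and $X\pm Z$ are psd. A unit eigenvector $v$ of $Z$ with eigenvalue $\lambda$ therefore satisfies
\[
|v^{\mathsf T}(M_+-M_-)v|=4|\lambda|\,v^{\mathsf T}Xv\ge4\lambda^2.
\]
Summing the squares over an orthonormal eigenbasis gives $\norm{Z^2}\le\norm{M_+-M_-}/4$. Consequently,
\[
\norm{M'_y}=\norm{X^2+\eta^{-2}Z^2}\le\frac{\norm{M_++M_-}}2+\frac{\norm{M_+-M_-}}{4\sqrt\varepsilon}.
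\]
Let $\nu^2=\E_\Omega\norm{M}^2$. Applying \eqref{eq:sampler} to each entry gives $\E_Y\norm{M_\pm-\E_\Omega M}^2\le\varepsilon\nu^2$. So the $L^2(Y)$-norm of the right side above is at most $(1+\sqrt\varepsilon)\nu+\nu/2\le3\nu$, which proves \eqref{eq:step}.

\emph{Iteration.}
Let $M^{(0)}(x)=A_x$. Obtain $M^{(i)}(y_1,\dots,y_i,x_{i+1},\dots,x_N)$ by applying the construction to $M^{(i-1)}$ as a function of $x_i$, with the other arguments fixed. The matrix $M^{(i)}$ has blocks of order $r$ indexed by pairs of subsets of $[i]$. Let $J_i(\zeta)$ be the block column $(\eta^{|S|}\zeta^S\Id)_{S\subseteq[i]}$. By \eqref{eq:recover} and induction, $J_i(\zeta)^{\mathsf T}M^{(i)}J_i(\zeta)$ is the average of $A_x$ over $(x_1,\dots,x_i)\in\prod_{j\le i}\Omega_{y_j,\zeta_j}$.

By \eqref{eq:step}, $\E_y\norm{M^{(N)}(y)}^2\le9^Nr^2$. Fix $y$ with $\norm{M^{(N)}(y)}\le3^Nr$, and write $M^{(N)}(y)=R^{\mathsf T}R$. The column blocks $R_S$ of $R$ have squared operator norm at most $3^Nr$. Averaging the identity $\tr(A_xB_y)=f(\zeta)$ over $x\in\prod_i\Omega_{y_i,\zeta_i}$ gives $f(\zeta)=\norm{RJ_N(\zeta)B_y^{1/2}}^2$. The matrices $u_S=\eta^{|S|}R_SB_y^{1/2}$ are the required vectors.
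\end{proof}

\subsection{A hard selection system}

Fix an $\varepsilon$-sampler in $K^m$ and an even $t\ge4$. Orient the $N=3t/2$ edges of $G_t$ arbitrarily. Let $V$ be the direct sum of one copy of $K^m$ for each edge. The blocks are the vertices $v$, and $V_v$ is the sum of the three copies at $v$. An option of $v$ assigns a pair $(p_e,\ell_e)\in\Omega$ to each of the three edges $e$ at $v$. In the copy belonging to $e$, it carries a generator of $p_e$ if $e$ leaves $v$, and a basis of $\ell_e$ if $e$ enters $v$.

This is a selection system of width $3m$ with $|\Omega|^3$ options in each block. A selection is feasible if and only if, on every edge, the point chosen by the tail is not contained in the hyperplane chosen by the head. Let $\Pi$ be its selection polytope.

\begin{prop}\label{prop:hardsystem}
There are absolute constants $c_0>0$ and $0<\varepsilon_0\le1/2$ such that $\xcp(\Pi)\ge\varepsilon^{-c_0t}$ whenever $0<\varepsilon\le\varepsilon_0$.
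\end{prop}

\begin{proof}
Choose $b_v\in\{\pm1\}$ with $\prod_vb_v=-1$. Let $y\in Y^N$, with $y_e=(W_{e,+},W_{e,-})$. An option of $v$ gives the \emph{sign} $\zeta$ to an outgoing edge $e$ if $p_e\subseteq W_{e,\zeta}$, and to an incoming edge $e$ if $W_{e,-\zeta}\subseteq\ell_e$. Each edge at $v$ receives at most one sign from the option. Call the option \emph{good} if all three edges receive a sign and the product of the signs is $b_v$.

In a feasible selection the two ends of an edge cannot give it opposite signs. Otherwise the point of the tail would lie in some $W_{e,\zeta}$ that is contained in the hyperplane of the head. Since $\prod_vb_v=-1$, not all selected options can be good. Let $g_y$ be the sum of the coordinates of the options that are not good, minus $1$. We have shown that $0\le g_y\le t$ on $\Pi$.

Every $x\in\Omega^N$ defines a feasible selection, in which both ends of $e$ choose $x_e$. If $x\in\prod_e\Omega_{y_e,\zeta_e}$, then $g_y$ takes at this selection the value
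\[
f(\zeta)=\sum_v\frac{1-b_v\zeta^{\cut(\{v\})}}2-1.
\]
By Proposition~\ref{prop:factor}, Lemma~\ref{lem:smooth} applies with $r=\xcp(\Pi)+1$ and $\beta=t$. Let $u_S$ be the vectors that it provides.

Following Grigoriev \cite{Gr}, define a linear functional $\pE$ on the functions on $\{\pm1\}^N$. Put $\pE\zeta^S=b^U\coloneqq\prod_{v\in U}b_v$ if $S=\cut(U)$ with $|U|<t/2$, and $\pE\zeta^S=0$ otherwise. This is well defined because $G_t$ is connected, and $\pE f=-1$.

Call an edge set $S$ \emph{small} if $|S|<ht/8$. Call two small sets equivalent if their symmetric difference is a cut. Fix a representative $S_0$ in each class. By expansion, every $S$ in its class satisfies $S\triangle S_0=\cut(U_S)$ with $|U_S|<t/4$. For equivalent $S,S'$ we have $|U_S\triangle U_{S'}|<t/2$, and so $\pE\zeta^{S\triangle S'}=b^{U_S}b^{U_{S'}}$. For inequivalent $S,S'$ the value is $0$. Hence the matrix $(\pE\zeta^{S\triangle S'})$ indexed by the small sets is psd.

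In the expansion
\[
-1=\pE f=\sum_{S,S'}\langle u_S,u_{S'}\rangle\,\pE\zeta^{S\triangle S'},
\]
the pairs of small sets thus contribute a nonnegative amount. There are at most $4^N$ other pairs, and each contributes at most $3^Nrt\,\varepsilon^{ht/32}$ in absolute value. Therefore $1\le12^Nrt\,\varepsilon^{ht/32}$. Using $12^N\le42^t$, $t\le2^t$ and $r\le2^t\xcp(\Pi)$, we get
\[
\xcp(\Pi)\ge\bigl(\varepsilon^{-h/32}/168\bigr)^t.
\]
Take $c_0=h/64$ and $\varepsilon_0=\min\{1/2,168^{-64/h}\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (\ref{it:upper}) follows from Proposition~\ref{prop:count}, as $\hull(I)$ has at most $p_n(d)$ vertices. For the lower bounds let $d_0$ be a sufficiently large absolute constant.

\emph{Bounded colength.}
Suppose $d<d_0$, and let $I$ be generated by $x_1^d$ and all $x_i-x_1$. The $n$ order ideals $\{1,x_i,\dots,x_i^{d-1}\}$ are admissible and affinely independent. So $r=\xcp(\hull(I))$ satisfies $r^2\ge n-1$. Also $r\ge2$, since a polytope of positive dimension is not an affine image of a point or a half-line. Thus $\log r\ge\frac14\log n$, whereas $d^{1-1/n}$ and $\Phi(n,d)$ are $O(\log n)$. This settles all three lower bounds, and from now on $d\ge d_0$.

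\emph{Part \textup{(\ref{it:any})}.}
Use the first sampler of Lemma~\ref{lem:samplers} with a fixed even $m\ge1+1/\varepsilon_0$. Then $k=3m$ and $a=m^3$ are absolute constants. Put $s=\lfloor d/(2k^2)\rfloor$, and let $t$ be the largest even integer with
\[
k^2\bigl(t(a+k^2)+1\bigr)\le s^{1-1/n}/2.
\]
Then $t\ge4$, and $t$ is at least a constant multiple of $d^{1-1/n}$. The first condition in \eqref{eq:room} holds by Lemma~\ref{lem:slots}, and the second holds because $t(k^2+1)\le s$. Theorem~\ref{thm:embed} and Proposition~\ref{prop:hardsystem} give an ideal with $\xcp(\hull(I))\ge2^{c_0t}$.

\emph{Part \textup{(\ref{it:all})}.}
For $n\le\log d$ this is part (\ref{it:any}). Let $\rho=n/\log d>1$. Then $d^{1-1/n}\ge d/2$, so part (\ref{it:any}) also suffices as long as $\rho$ is bounded by a constant depending on the characteristic. We may thus assume that $\rho$ is large.

Let $q$ be the largest power of the characteristic with $q\le\rho^{1/40}$. Then $\F_q\subseteq K$ and $4/q\le\min\{\varepsilon_0,\rho^{-1/80}\}$. Use the second sampler, so that $k=12$ and $a\le8q^{18}\le8\rho^{9/20}$. Put $s=\lfloor d/288\rfloor$, and let $t$ be the largest even integer not exceeding $s/145$. The second condition in \eqref{eq:room} holds by this choice. The first holds for large $\rho$, because $L(n,s)\ge s\sqrt\rho/24$ by Lemma~\ref{lem:slots}. We obtain an ideal with $\xcp(\hull(I))\ge\rho^{c_0t/80}$, and $t$ is at least a constant multiple of $d$.

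\emph{Part \textup{(\ref{it:sharp})}.}
Only $n\ge d^2$ remains, and here there are enough variables for a direct encoding. Let $t$ be the largest even integer not exceeding $d/6$, let $N=3t/2$, and let $m$ be the largest even integer with $Nm<n$. Then $m-1\ge\sqrt n$. Take the first sampler in $K^m$. Name $Nm$ of the variables $x_{e,\omega}$, where $e$ is an edge of $G_t$ and $\omega\in\Omega$, and name one more $x_0$. Let $I$ be generated by
\begin{itemize}
\item the unnamed variables and all differences $x_{e,\omega}-x_{e,\omega'}$;
\item the products $x_{e_1,\omega_1}\cdots x_{e_j,\omega_j}$, $j\ge2$, except when $e_1,\dots,e_j$ are distinct edges with a common vertex;
\item all products $x_0x_{e,\omega}$, and one power of $x_0$.
\end{itemize}
The factor ring has one basis element for each set of edges with a common vertex, including the empty set. These are $1+11t/2\le d$ elements. The remaining basis elements are powers of $x_0$, and we choose their number so that the colength is $d$.

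An admissible order ideal contains exactly one variable $x_{e,\omega_e}$ for each edge $e$. These choices are arbitrary, and they determine the order ideal. For the first sampler, a selection is feasible exactly when the two ends of every edge choose the same element of $\Omega$. Hence the coordinates of the monomials $\prod_{e\ni v}x_{e,\omega_e}$ project $\hull(I)$ onto $\Pi$. Proposition~\ref{prop:hardsystem} gives $\xcp(\hull(I))\ge n^{c_0t/2}$, while $\Phi(n,d)\le d\log(2n)$. \qed

\medskip
Parts (\ref{it:upper}) and (\ref{it:all}) over $\overline{\F}_2$ together show that $\log p_n(d)=\Theta(\Phi(n,d))$ with absolute constants.

\section{Complexity of finding preferred order ideals}\label{sec:complexity}

In this section $n$ is fixed, and $K$ is $\mathbb{Q}$ or a fixed finite field. We assume that one border basis is already known, so that the only task is to choose the order ideal.

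\medskip
\noindent\textsc{Max-Order ideal in $n$ variables:}
Given a border basis of an ideal $I\subseteq\pring$ of colength $d$ and integer weights on finitely many monomials, find an admissible order ideal of maximum total weight.
\medskip

We reduce from $3$-coloring of graphs with $t$ vertices and maximum degree at most $4$. This problem is NP-complete \cite{GJS}, and it has no algorithm with running time $2^{o(t)}$ unless the Exponential Time Hypothesis fails \cite{CFG}.

\begin{thm}\label{thm:hard}
For every fixed $n\ge2$, \textsc{Max-Order ideal in $n$ variables} is NP-hard, even for homogeneous ideals and weights in $\{-1,0,1\}$. It can be solved in time $2^{O(d^{1-1/n})}$ times a polynomial in the input size. Unless the Exponential Time Hypothesis fails, the exponent cannot be improved to $o(d^{1-1/n})$.
\end{thm}

\begin{proof}
For the algorithm, generate the order ideals of sizes $1,\dots,d$ in turn by adding corners and removing duplicates. Test those of size $d$ for admissibility, using the multiplication matrices of the given border basis. Proposition~\ref{prop:count} bounds the running time.

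For hardness, take a graph as above without isolated vertices. Let $V$ be the direct sum of one copy of $K^2$ for each edge. A vertex has three options, one for each of the pairwise independent vectors $(1,0)$, $(0,1)$, $(1,1)$. An option carries its vector in the copy of every incident edge. This is a selection system of width $8$ whose feasible selections are the proper $3$-colorings.

By Lemma~\ref{lem:slots}, we can satisfy \eqref{eq:room} with $s,d=O(t^{n/(n-1)})$. The map $\varphi$ in the proof of Theorem~\ref{thm:embed} is then explicit and nonzero on only $O(d)$ monomials. Gaussian elimination along the degree-lexicographic order yields a border basis of $I=\ker\varphi$ in polynomial time.

Give weight $1$ to the monomials fixed to $1$ on the face in Theorem~\ref{thm:embed}, weight $-1$ to those fixed to $0$, and weight $0$ to all others. The maximum weight equals the number of monomials of weight $1$ if and only if the face is nonempty, that is, if and only if the graph is $3$-colorable. Since $d^{1-1/n}=O(t)$, both lower bounds follow.
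\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

In the worst case, passing from the order ideal polytope to its integer hull costs a fixed power of the number of all order ideals, whether linear or semidefinite descriptions are used. This happens as soon as there are two variables. In one variable the admissible order ideal is unique.

One case is not settled. If $K$ has characteristic zero or is a fixed finite field, and $\log d<n<d^2$, then Theorem~\ref{thm:main} places the worst-case logarithmic size only between $cd$ and $Cd\log(2n/\log d)$. Our proof of the larger bound uses incidences of points and hyperplanes over large finite subfields, and we do not know whether that bound holds without them.

\end{document}
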